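\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Ob}{\mathscr{O}}
\newcommand{\Pd}{\mathscr{P}}
\newcommand{\Cn}{\mathscr{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Lbc}{\mathcal{L}^{\mathit{bc}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\w}{\omega}
\newcommand{\rimp}{\Rightarrow}
\newcommand{\dimp}{\Leftrightarrow}
\newcommand{\End}{\mathit{End}}
\newcommand{\AX}{\mathrm{AX}^*}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]

\title{Partial Awareness, One Witness at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of soundness and completeness for Halpern and Piermont's logic of partial awareness. Completeness rests on one observation: a fresh witness introduced at a state can be passed to any state that an agent cannot distinguish from it. No Barcan axiom is used. Soundness is a single induction on proofs, with no transformation of models. The theorem is false exactly as it was printed; we make four small corrections and give a counterexample for each. We also give a direct proof of the accompanying theorem on contracts.
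\end{abstract}

\section{Introduction}

In logics of awareness, going back to Fagin and Halpern (1988), an agent can know only what she has the vocabulary to say. Halpern and R\^ego (2009; 2013) (HR below) added quantifiers, so that an agent can suspect that her vocabulary is incomplete, and then let the language vary from state to state. Halpern and Piermont (2019) (HP below) added objects, properties, and concepts. A buyer in their logic can talk about quantum computers while having no word for the property that makes a computer quantum. Their main technical result is a sound and complete axiomatization.

The only earlier proof of this result that we know of is HP's, and most of its work is done in the two HR papers. It builds a canonical model in which each state comes with witnesses for all its existential claims. To find a neighbor of such a state, one must produce infinitely many witnesses at once, without enlarging the awareness of the agent who links the two states. This leads to \emph{acceptable} sets of sentences over infinite and co-infinite languages, five imported lemmas, and a sixth lemma for concepts. Soundness is not immediate either, since the premises of modus ponens may be undefined at a state where the conclusion is defined. HP import four results to handle that rule, and transform models to handle the two generalization rules.

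We avoid these difficulties by never finishing one state before starting the next. We grow a finite tree of states, each with a finite vocabulary, and add one witness $t$ at a time. Suppose that $t$ is added at a state that agent $i$ links to a neighbor. If $i$ is unaware of $t$, the neighbor need not change. If she is aware of $t$ and knows $\phi(t)$, then she knows $\exists v\,\phi(v)$. That sentence is in the old language, so it already holds at the neighbor, where $t$ is still free to name its witness. This is Lemma~\ref{lem:pass}, the only place where quantifiers and knowledge interact. It treats objects and predicates alike. For soundness, we show by induction that all substitution instances of a provable sentence are valid, which disposes of each rule in a few lines.

The ingredients have well-known sources. Fresh witnesses are due to Henkin (1949). Building a model step by step is a standard alternative to the canonical model; see Blackburn, de Rijke, and Venema (2001, Section 4.6) and, for quantified modal logic, the diagrams of Fine (1978). The proof of Lemma~\ref{lem:pass} adapts the amalgamation argument familiar from Robinson's (1956) joint consistency theorem. Using substitution to deal with modus ponens is an idea of HR (2013), who prove the harder fact that substitution preserves validity. Prior (1956) showed that the Barcan axiom is redundant in quantified S5, and HR (2009) remark that the same holds in their logic with a fixed language.

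\section{The logic of partial awareness}

We begin by recalling HP's definitions.

\subsection{Syntax}

There are three countable sets of \emph{symbols}: a nonempty, possibly finite set $\Ob=\{d_1,d_2,\ldots\}$ of standard names, a set $\Pd$ of unary predicates, and a set $\Cn$ of concepts. There are countably infinitely many object variables $x,y,\ldots$ and predicate variables $X,Y,\ldots$; the letter $v$ stands for a variable of either sort. An atomic formula applies a predicate, concept, or predicate variable to a name or object variable. Formulas are built from these with $\neg$, $\land$, $\forall v$, and the operators $A_i$ (awareness) and $K_i$ (explicit knowledge), for $i=1,\ldots,n$. The other connectives and $\exists v$ are the usual abbreviations. An empty conjunction stands for the tautology $\forall X\,X(d_1)\rimp\forall X\,X(d_1)$.

For a set $V$ of symbols, $\La(V)$ is the set of sentences all of whose symbols are in $V$, and $\Lbc(V)$ is the set of expressions built from predicates in $V$ with $\neg$ and $\land$. We write $\phi[v/e]$ for the result of replacing the free occurrences of $v$ by $e$. Boolean combinations are applied pointwise, so that $X(d)[X/P\land\neg Q]$ is $P(d)\land\neg Q(d)$.

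\subsection{Semantics}

A \emph{model} $M$ has domain $\Ob$ and consists of
\begin{itemize}
\item a set $\Omega$ of states;
\item for each state $\w$, a set $\Phi(\w)$ of symbols that includes $\Ob$ and at least one predicate;
\item for each $i$ and $\w$, an awareness set $\A_i(\w)$ with $\Ob\subseteq\A_i(\w)\subseteq\Phi(\w)$;
\item for each $i$, an equivalence relation $\K_i$ on $\Omega$, on whose cells $\K_i(\w)$ the function $\A_i$ is constant;
\item interpretations $I_\w(P)\subseteq\Ob$ of the predicates and $I_\w(C)\in\Lbc(\Phi(\w))$ of the concepts.
\end{itemize}
The \emph{values at $\w$} of an object variable are the names, and those of a predicate variable are the members of $\Lbc(\Phi(\w))$. A sentence is \emph{defined} at $\w$ if it is in $\La(\Phi(\w))$. Only defined sentences can be true. For them, $\neg$ and $\land$ are classical, and
\begin{itemize}
\item $(M,\w)\models P(d)$ iff $d\in I_\w(P)$;
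\item $(M,\w)\models C(d)$ iff $(M,\w)\models I_\w(C)(d)$;
\item $(M,\w)\models\forall v\phi$ iff $(M,\w)\models\phi[v/e]$ for all values $e$ of $v$ at $\w$;
\item $(M,\w)\models A_i\phi$ iff $\phi\in\La(\A_i(\w))$;
\item $(M,\w)\models K_i\phi$ iff $(M,\w)\models A_i\phi$ and $(M,\w')\models\phi$ for all $\w'\in\K_i(\w)$.
\end{itemize}
A sentence is \emph{valid in $M$} if it is true wherever it is defined in $M$, and \emph{valid} if it is valid in all models.

\section{Utility and contracts}

This section concerns HP's economic application and is independent of the axiomatization. Agents 1 and 2 have disjoint nonempty endowments $\End_1,\End_2\subseteq\Ob$ and utility functions $U_{i,\w}:\Ob\to\mathbb{R}$. We use two of HP's three assumptions.
\begin{itemize}
\item[A2.] For each $i$, $U_{i,\w}(d)$ depends only on the set of predicates and concepts in $\A_i(\w)$ that hold of $d$ at $\w$.
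\item[A3.] For each $i$, $U_{i,\w}(d)$ depends only on the set of predicates in $\A_i(\w)$ that hold of $d$ at $\w$.
\end{itemize}
An \emph{allocation} is a pair $(e_1,e_2)$ of distinct elements of $\End_1\cup\End_2$. At a state $\w$, it is \emph{rational for $i$} if $U_{i,\w}(e_i)\ge\max_{d\in\End_i}U_{i,\w}(d)$, and \emph{efficient} if no allocation Pareto dominates it. HP's argument takes for granted that maxima are attained. We accordingly assume that at each state these maxima exist and some efficient allocation is rational for both agents. This is automatic for finite endowments.

A \emph{contract} assigns an allocation $c(\lambda)$ to each member $\lambda$ of a finite set $\Lambda$ of sentences that are exhaustive and mutually exclusive in $M$. Its outcome at $\w$ is the allocation for the sentence true at $\w$. It is \emph{$\w$-articulable} if $\Lambda\subseteq\La(\A_1(\w)\cap\A_2(\w))$, \emph{$\w$-efficient} if its outcome at $\w$ is efficient, and \emph{$\w$-acceptable for $i$} if its outcome is rational for $i$ throughout $\K_i(\w)$.

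\begin{thm}\label{thm:contract}
Suppose that A2 holds, $\A_1(\w^*)=\A_2(\w^*)$, and $W=\K_1(\w^*)\cup\K_2(\w^*)$ is finite.
\begin{enumerate}
\item[(a)] Some $\w^*$-articulable contract is $\w^*$-efficient and $\w^*$-acceptable for both agents.
\item[(b)] If also $\A_1$ and $\A_2$ are constant on $W$, the contract can be chosen so that, for all $\w\in W$, its outcome at $\w$ is efficient and rational for both agents, and it is $\w$-acceptable for each $i$ such that $\K_i(\w)$ is finite.
\item[(c)] If also A3 holds, its sentences can be taken to be Boolean combinations of sentences $P(d)$.
\end{enumerate}
\end{thm}

HP state (b) without the condition on $\K_i(\w)$, but their proof controls the contract only on $W$. Section~\ref{sec:morecontracts} has our proof, and shows that the condition cannot be dropped.

\section{Axiomatization}\label{sec:axioms}

The \emph{parameters} for a predicate variable are the predicates. The parameters for an object variable are the names if $\Ob$ is infinite; if $\Ob$ is finite, object variables have no parameters. As in HP, a proof is a sequence of sentences. The system $\AX$ below is HP's system AX, with the two sorts written together and with the corrections listed after it.\footnote{We also put a name in place of the free variable in AGP, and parenthesize Barcan$_X$ as in HR (2013), which agrees with HP's explanation of that axiom.}

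\medskip\noindent\textbf{Axioms:}
\begin{description}\setlength{\itemsep}{0pt}
\item[\rm Prop.] All instances of propositional tautologies.
\item[\rm AGP.] $A_i\phi\dimp\bigwedge_S A_iS(d)$, where $S$ ranges over the predicates and concepts in $\phi$.
\item[\rm KA.] $A_i\phi\rimp K_iA_i\phi$.
\item[\rm K.] $(K_i\phi\land K_i(\phi\rimp\psi))\rimp K_i\psi$.
\item[\rm T.] $K_i\phi\rimp\phi$.
\item[\rm 4.] $K_i\phi\rimp K_iK_i\phi$.
\item[\rm 5.] $(\neg K_i\phi\land A_i\phi)\rimp K_i\neg K_i\phi$.
\item[\rm A0.] $K_i\phi\rimp A_i\phi$.
\item[\rm Con.] $\exists X\forall x(C(x)\dimp X(x))$.
\item[\rm $1_\forall$.] $\forall v\phi\rimp\phi[v/e]$, where $e\in\Ob$ or $e\in\Lbc(\Pd)$, according to the sort of $v$.
\item[\rm K$_\forall$.] $\forall v(\phi\rimp\psi)\rimp(\forall v\phi\rimp\forall v\psi)$.
\item[\rm N$_\forall$.] $\phi\rimp\forall v\phi$, where $v$ is not free in $\phi$.
\item[\rm Barcan$_x$.] $\forall xK_i\phi\rimp K_i\forall x\phi$.
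\item[\rm Barcan$_X$.] $\big(A_i\forall X\phi\land\forall X(A_iX(d)\rimp K_i\phi)\big)\rimp K_i\big((\forall XA_iX(d))\rimp\forall X\phi\big)$.
\item[\rm FA$_X$.] $(\forall X\neg A_iX(d))\rimp K_i\forall X\neg A_iX(d)$.
\item[\rm Fin$_x$.] $\forall x\phi\dimp\bigwedge_{d\in\Ob}\phi[x/d]$, if $\Ob$ is finite.
\end{description}
\noindent\textbf{Rules of inference:}
\begin{description}\setlength{\itemsep}{0pt}
\item[\rm MP.] From $\phi$ and $\phi\rimp\psi$ infer $\psi$.
\item[\rm Gen$_K$.] From $\phi$ infer $A_i\phi\rimp K_i\phi$.
\item[\rm Gen$_\forall$.] From $\phi[v/t]$ infer $\forall v\phi$, where $t$ is a parameter for $v$ that does not occur in $\phi$.
\end{description}

We have departed from HP's text in four places.
\begin{enumerate}
\item We require each state to have a predicate, just as HR (2013) require nonempty languages.
\item HP's $1_\forall$ also allows $X$ to be replaced by a concept.
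\item HP allow generalization on a name even when $\Ob$ is finite.
\item HP's Gen$_K$ passes from $\phi\land A_i\phi$ to $K_i\phi$. We use the HR rule that it adapts.
\end{enumerate}
Without any one of the first three corrections the system is unsound, and without the fourth it is incomplete (Section~\ref{sec:corrections}). None of them restricts the set of names, concepts, or agents.

\begin{thm}\label{thm:main}
If $\Pd$ is infinite, then a sentence is provable in $\AX$ iff it is valid. The same is true if Barcan$_x$, Barcan$_X$, and FA$_X$ are omitted.
\end{thm}

The proof is in Section~\ref{sec:proof}.

\section{Conclusion}

Letting the language vary from state to state adds little to the difficulty of a completeness proof, provided that the languages are allowed to grow together. A new symbol spreads along the edges of agents who are aware of it and stops at the others. Our argument relies on the S5 axioms, since a witness must be able to cross an edge in either direction. That is HP's setting; we make no claim about the weaker logics that HR also consider.

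\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Blackburn, P.; de Rijke, M.; and Venema, Y. 2001. \emph{Modal Logic}. Cambridge University Press.
\item Fagin, R., and Halpern, J. Y. 1988. Belief, awareness, and limited reasoning. \emph{Artificial Intelligence} 34:39--76.
\item Fine, K. 1978. Model theory for modal logic, part I: The de re/de dicto distinction. \emph{Journal of Philosophical Logic} 7:125--156.
\item Halpern, J. Y., and Piermont, E. 2019. Partial awareness. In \emph{Proc.\ AAAI}. arXiv:1811.05751.
\item Halpern, J. Y., and R\^ego, L. C. 2009. Reasoning about knowledge of unawareness. \emph{Games and Economic Behavior} 67:503--525. arXiv:cs/0603020.
\item Halpern, J. Y., and R\^ego, L. C. 2013. Reasoning about knowledge of unawareness revisited. \emph{Mathematical Social Sciences} 65:73--84. arXiv:0906.4321.
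\item Henkin, L. 1949. The completeness of the first-order functional calculus. \emph{Journal of Symbolic Logic} 14:159--166.
\item Prior, A. N. 1956. Modality and quantification in S5. \emph{Journal of Symbolic Logic} 21:60--62.
\item Robinson, A. 1956. A result on consistency and its application to the theory of definition. \emph{Indagationes Mathematicae} 18:47--58.
\end{list}

\section{More on contracts}\label{sec:morecontracts}

Like HP, we separate finitely many states by sentences and then optimize. A truth table is enough to do the separating.

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Let $B=\A_1(\w^*)$. For (a), let $F_i=\K_i(\w^*)$. For (b) and (c), let $F_i$ be the union of $W$ and the finite cells $\K_i(\w)$ with $\w\in W$. In each case $F_i$ is finite and $\A_i=B$ on $F_i$. Call the atomic sentences in $\La(B)$ \emph{tests}, allowing only those of the form $P(d)$ in (c). For each two states in $F_1\cup F_2$ that disagree on a test, pick one such test. Let $\Lambda$ consist of the rows of the truth table of the chosen tests. States in $F_i$ that satisfy the same row agree on all tests, so by A2 (or A3) they give $i$ the same utility function.

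If a row $\lambda$ holds at some state in $F_1\cap F_2$, let $c(\lambda)$ be efficient and rational for both agents at that state. Otherwise, give each agent $i$ an object from $\End_i$ that is best for her at the states of $F_i$ satisfying $\lambda$, if there are any, and arbitrary if not. The outcome is rational for $i$ on $F_i$ and efficient on $F_1\cap F_2$. This proves all three parts.
\end{proof}

\begin{ex}
Acceptability can fail on an infinite cell. Let the states be $\w^*,\w_0,\w_1,\ldots$, with full awareness everywhere. Agent 1's cells are $\{\w^*\}$ and $\{\w_0,\w_1,\ldots\}$, and agent 2's are $\{\w^*,\w_0\}$ and singletons, so $W=\{\w^*,\w_0\}$. For each object and state, let some predicate hold only of that object at that state, so that HP's assumptions do not constrain utilities. Let $\End_1=\{d_1,d_2\}$ and $\End_2=\{d_3\}$. At $\w_k$, agent 1 values $d_1,d_2,d_3$ at $\epsilon_k,0,-2$, where $\epsilon_k=\pm1$. A contract that is $\w_0$-acceptable for her gives her $d_1$ at $\w_k$ iff $\epsilon_k=1$. There are countably many contracts and uncountably many sequences $(\epsilon_k)$, so for some sequence there is no such contract.
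\end{ex}

\section{More on the axiomatization}\label{sec:proof}

\noindent\textbf{Theorem~\ref{thm:main}:} \emph{If $\Pd$ is infinite, then a sentence is provable in $\AX$ iff it is valid. The same is true if Barcan$_x$, Barcan$_X$, and FA$_X$ are omitted.}

\subsection{Soundness}

A \emph{substitution} $\sigma$ sends each predicate to a member of $\Lbc(\Pd)$, each concept to a concept or predicate, and each name to a name; if $\Ob$ is finite, it must fix the names. Let $\phi\sigma$ be the result of making these replacements in $\phi$ simultaneously. Soundness is the case of the next proposition where $\sigma$ is the identity.

\begin{proposition}\label{pro:sound}
If $\phi$ is provable, then $\phi\sigma$ is valid for every substitution $\sigma$.
\end{proposition}

\begin{proof}
We use induction on proofs. Substitution instances of AGP are valid because the predicates and concepts in $\phi\sigma$ are those in the expressions $\sigma(S)$ for $S$ in $\phi$. For Con, a witness at $\w$ is $\sigma(C)$ if that is a predicate, and $I_\w(\sigma(C))$ otherwise.

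The other schemes are closed under substitution, so we need only their validity. For Prop, A0, $1_\forall$, K$_\forall$, N$_\forall$, and Fin$_x$, this is immediate from the truth clauses, since every variable has a value. For KA, K, T, 4, 5, and FA$_X$, it holds because $\K_i$ is an equivalence relation and $\A_i$ is constant on its cells. Barcan$_x$ holds because all names are in all awareness sets. For Barcan$_X$, suppose that the antecedent holds at $\w$ and that $\forall XA_iX(d)$ holds at $\w'\in\K_i(\w)$. Each value $e$ of $X$ at $\w'$ is then in $\Lbc(\A_i(\w))$, so $K_i\phi[X/e]$ holds at $\w$ and $\phi[X/e]$ holds at $\w'$. The first conjunct of the antecedent supplies the required awareness.

For MP, let $\psi\sigma$ be defined at $\w$. Redefine $\sigma$ to send every predicate and concept not in $\psi$ to a predicate in $\Phi(\w)$. This leaves $\psi\sigma$ unchanged and makes $\phi\sigma$ and $(\phi\rimp\psi)\sigma$ defined at $\w$. Both are true there by the induction hypothesis, and hence so is $\psi\sigma$.

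For Gen$_K$, if $A_i(\phi\sigma)$ holds at $\w$, then $\phi\sigma$ is defined, and hence true, throughout $\K_i(\w)$.

For Gen$_\forall$, let $(\forall v\phi)\sigma$ be defined at $\w$, and let $e$ be a value of $v$ at $\w$. Let $\sigma'$ send $t$ to $e$ and agree with $\sigma$ elsewhere. Then $(\phi\sigma)[v/e]=(\phi[v/t])\sigma'$, which is defined, and hence true, at $\w$.
\end{proof}

\subsection{Completeness}

From now on, $\vdash$ and consistency refer to $\AX$ without Barcan$_x$, Barcan$_X$, and FA$_X$. As usual, $\Sigma\vdash\phi$ means that $\vdash\delta\rimp\phi$ for some finite conjunction $\delta$ of members of $\Sigma$. Proofs may use any symbols. By Gen$_\forall$, K$_\forall$, and N$_\forall$, if $t$ is a parameter for $v$ that occurs in neither $\delta$ nor $\phi$, then
\begin{equation}\label{eq:gen}
\vdash\delta\rimp\phi[v/t]\quad\text{implies}\quad\vdash\delta\rimp\forall v\phi.
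\end{equation}

\begin{definition}
A \emph{vocabulary} is a set of symbols that contains $d_1$, and contains all of $\Ob$ if $\Ob$ is finite. A \emph{theory over} a vocabulary $V$ is a maximal consistent subset $\Gamma$ of $\La(V)$; we write $V(\Gamma)$ for $V$. The vocabulary $\A_i(\Gamma)$ consists of the names in $V(\Gamma)$ and the predicates and concepts $S$ with $A_iS(d_1)\in\Gamma$. Let $\Gamma/K_i=\{\phi:K_i\phi\in\Gamma\}$, and write $\Gamma\sim_i\Delta$ if $\Gamma/K_i=\Delta/K_i$.
\end{definition}

The usual propositional facts apply. Each consistent subset of $\La(V)$ extends to a theory over $V$. Such a theory contains its consequences in $\La(V)$, and exactly one of $\phi$ and $\neg\phi$ for each $\phi\in\La(V)$. Thus a larger theory adds no sentence of $\La(V)$. By AGP,
\begin{equation}\label{eq:aware}
A_i\phi\in\Gamma\quad\text{iff}\quad\phi\in\La(\A_i(\Gamma)).
\end{equation}
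By T and A0, $\Gamma/K_i\subseteq\Gamma\cap\La(\A_i(\Gamma))$. By KA and T, theories related by $\sim_i$ contain the same sentences $A_i\phi$, so $\Gamma\sim_i\Delta$ implies $\A_i(\Gamma)=\A_i(\Delta)$.

The first lemma is ordinary S5 reasoning.

\begin{lemma}\label{lem:s5}
Let $\Gamma$ and $\Delta$ be theories.
\begin{enumerate}
\item[(a)] If $\phi\in\La(\A_i(\Gamma))$ and $\Gamma/K_i\vdash\phi$, then $\phi\in\Gamma/K_i$.
\item[(b)] If $\Gamma/K_i\subseteq\Delta$ and $\A_i(\Delta)\subseteq\A_i(\Gamma)$, then $\Gamma\sim_i\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some sentence $\chi=\psi_1\rimp(\cdots\rimp(\psi_m\rimp\phi))$ with all $\psi_j\in\Gamma/K_i$ is provable. By (\ref{eq:aware}), $A_i\chi\in\Gamma$, so $K_i\chi\in\Gamma$ by Gen$_K$. Now apply K $m$ times.

(b) If $K_i\phi\in\Gamma$, then $K_i\phi\in\Gamma/K_i\subseteq\Delta$ by 4. Conversely, if $K_i\phi\in\Delta$, then $\phi\in\La(\A_i(\Delta))$, so $A_i\phi\in\Gamma$. If $\neg K_i\phi$ were in $\Gamma$, then 5 would put it in $\Gamma/K_i\subseteq\Delta$. So $K_i\phi\in\Gamma$.
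\end{proof}

The second passes a witness from one theory to another. Call a theory $\Gamma'$ a \emph{$t$-extension} of $\Gamma$ if $\Gamma\subseteq\Gamma'$ and $V(\Gamma')\subseteq V(\Gamma)\cup\{t\}$.

\begin{lemma}\label{lem:pass}
Suppose that $\Gamma\sim_i\Delta$ and that the parameter $t$ occurs in neither. For each $t$-extension $\Gamma'$ of $\Gamma$, there is a $t$-extension $\Delta'$ of $\Delta$ with $\Gamma'\sim_i\Delta'$.
\end{lemma}

\begin{proof}
The members of $\Gamma'/K_i$ that do not mention $t$ are exactly those of $\Gamma/K_i$. So if $t\notin\A_i(\Gamma')$, we can take $\Delta'=\Delta$.

Otherwise $\A_i(\Gamma')=\A_i(\Delta)\cup\{t\}$. It suffices to show that $\Delta\cup(\Gamma'/K_i)$ is consistent. For it then extends to a theory $\Delta'$ over $V(\Delta)\cup\{t\}$, and since $\A_i(\Delta')\subseteq\A_i(\Delta)\cup\{t\}$, Lemma~\ref{lem:s5}(b) gives $\Gamma'\sim_i\Delta'$.

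Suppose that it is inconsistent. Then $\vdash\delta\rimp\neg\chi$ for some $\delta\in\Delta$ and some conjunction $\chi$ of members of $\Gamma'/K_i$. Replace $t$ by a new variable $v$ to write $\chi=\phi[v/t]$, with $t$ not in $\phi$. By (\ref{eq:gen}), $\Delta\vdash\forall v\neg\phi$. On the other hand, $\vdash\chi\rimp\neg\forall v\neg\phi$ by $1_\forall$, so $\neg\forall v\neg\phi\in\Gamma'/K_i$ by Lemma~\ref{lem:s5}(a). This sentence does not mention $t$, so it is in $\Gamma/K_i=\Delta/K_i\subseteq\Delta$. This contradicts the consistency of $\Delta$.
\end{proof}

Completeness follows by applying the next proposition to the negation of an unprovable sentence.

\begin{proposition}
If $\Pd$ is infinite, every consistent sentence $\phi_0$ is true at some state of some model.
\end{proposition}

\begin{proof}
A \emph{diagram} is a finite tree whose nodes are natural numbers, in which each node $s$ is labeled by a theory $\Gamma_s$ over a finite vocabulary, and each edge $\{s,s'\}$ by an agent $i$ such that $\Gamma_s\sim_i\Gamma_{s'}$. Start with a single root whose label contains $\phi_0$. List the pairs $(s,\theta)$ of a number and a sentence so that each occurs infinitely often, and go through the list. If $s$ is a node and $\theta\in\Gamma_s$ when $(s,\theta)$ is reached, take whichever of the following steps applies, if either does.
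\begin{enumerate}
\item Suppose that $\theta=\neg K_i\phi$ and $A_i\phi\in\Gamma_s$. By Lemma~\ref{lem:s5}(a), $(\Gamma_s/K_i)\cup\{\neg\phi\}$ is consistent. Extend it to a theory $\Delta$ over $\A_i(\Gamma_s)$. By Lemma~\ref{lem:s5}(b), $\Gamma_s\sim_i\Delta$. Join a new leaf labeled $\Delta$ to $s$ by an $i$-edge.
\item Suppose that $\theta=\neg\forall v\phi$ and $v$ has parameters. It then has infinitely many; let $t$ be the first, in a fixed enumeration, that occurs in no label. By (\ref{eq:gen}), $\Gamma_s\cup\{\neg\phi[v/t]\}$ is consistent. Extend it to a theory over $V(\Gamma_s)\cup\{t\}$, and make this the label of $s$. Working outward from $s$, apply Lemma~\ref{lem:pass} once to each edge, replacing every other label by a $t$-extension.
\end{enumerate}
Each step produces a diagram, and labels only grow. Let $\Omega$ be the set of all nodes ever created, and now let $\Gamma_s$ denote the union of the successive labels of $s$. This is a theory, and $\Gamma_s\sim_i\Gamma_{s'}$ still holds along each $i$-edge. Moreover:
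\begin{itemize}
\item[(i)] If $\neg K_i\phi$ and $A_i\phi$ are in $\Gamma_s$, then $\neg\phi\in\Gamma_{s'}$ for some $s'$ with $\Gamma_s\sim_i\Gamma_{s'}$.
\item[(ii)] If $\neg\forall v\phi\in\Gamma_s$, then $\neg\phi[v/t]\in\Gamma_s$ for some name or predicate $t\in V(\Gamma_s)$.
\end{itemize}
These come from steps 1 and 2, except that (ii) comes from Fin$_x$ when $v$ has no parameters.

Define $M$ by taking $\Phi(s)=V(\Gamma_s)$, $\A_i(s)=\A_i(\Gamma_s)$, $\K_i(s)=\{s':\Gamma_s\sim_i\Gamma_{s'}\}$, and $I_s(P)=\{d:P(d)\in\Gamma_s\}$. For a concept $C\in\Phi(s)$, Con and (ii) give a predicate $P$ with $\forall x(C(x)\dimp P(x))\in\Gamma_s$; let $I_s(C)=P$. Interpret the other concepts arbitrarily.

To see that $M$ is a model, it remains to check that $\Phi(s)$ contains a predicate and all names. For the first, apply (ii) to the provable sentence $\neg\forall X(X(d_1)\land\neg X(d_1))$. For the second, we may assume that $\Ob$ is infinite. The root contains $\neg\forall x\neg\phi_0$, so step 2 takes the first unused name infinitely often, and every name enters some label. The ends of an $i$-edge have the same set $\A_i$, hence the same names, so every name is in every label.

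Finally, we show that for all $s$ and all $\theta\in\La(\Phi(s))$,
\[
(M,s)\models\theta\quad\text{iff}\quad\theta\in\Gamma_s,
\]
by induction on the number of quantifiers in $\theta$ and then on its length. The case $P(d)$ holds by definition, $C(d)$ by the choice of $I_s(C)$ and $1_\forall$, and $A_i\phi$ by (\ref{eq:aware}). The Boolean cases are immediate.

If $\forall v\phi\in\Gamma_s$, then by $1_\forall$, $\phi[v/e]\in\Gamma_s$ for every value $e$ of $v$ at $s$. If $\forall v\phi\notin\Gamma_s$, then by (ii), $\phi[v/e]\notin\Gamma_s$ for some value $e$. These instances have fewer quantifiers, so the induction hypothesis settles this case.

If $K_i\phi\in\Gamma_s$, then $A_i\phi$ holds at $s$, and $\phi\in\Gamma_{s'}/K_i\subseteq\Gamma_{s'}$ for all $s'\in\K_i(s)$. So $K_i\phi$ holds at $s$ by the induction hypothesis. If $K_i\phi\notin\Gamma_s$, then either $A_i\phi$ fails at $s$ or, by (i) and the induction hypothesis, $\phi$ fails at some $s'\in\K_i(s)$. Either way $K_i\phi$ fails at $s$.

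In particular, $\phi_0$ is true at the root. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{More on the corrections}\label{sec:corrections}

The following examples correspond to the four corrections in Section~\ref{sec:axioms}. They play no part in the proof.

\begin{ex}
The sentence $\neg\forall X(X(d_1)\land\neg X(d_1))$ follows from $1_\forall$. It would be false at a state with no predicates, which HP's definition permits when $\Cn=\emptyset$.
\end{ex}

\begin{ex}
Replacing $X$ by a concept gives $(\forall XA_1X(d_1))\rimp A_1C(d_1)$. This is false at a state whose language includes $C$, if agent 1 is aware of all its predicates but not of $C$.

One could instead keep HP's axiom, and let $X$ range over Boolean combinations of the predicates \emph{and concepts} in $\Phi(\w)$. Our proof covers this repair too. For soundness, let substitutions send predicates to such combinations. For completeness, $1_\forall$ for such a combination is derivable: start with fresh predicates in place of its concepts, and for each in turn, generalize on the predicate and instantiate to the concept.
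\end{ex}

\begin{ex}
If $\Ob=\{d_1,d_2\}$, then Fin$_x$ gives $(P(d_1)\land P(d_2))\rimp\forall yP(y)$. Generalizing on $d_2$ and instantiating to $d_1$ would yield $P(d_1)\rimp\forall yP(y)$, which is not valid.
\end{ex}

\begin{ex}
Let $\Ob=\{d\}$ and $\Cn=\emptyset$, and use the printed form of Gen$_K$. We claim that the valid sentence
\[
A_1P(d)\rimp K_1\big((\forall X\,P(d))\rimp P(d)\big)
\]
is then unprovable. Evaluate sentences at two points, 0 and 1, as follows. Atomic sentences are true at 0 and false at 1. The connectives and $\forall x$ act pointwise. At both points, $A_i\phi$ is true, $K_i\phi$ is true iff $\phi$ is true at both points, and $\forall X\phi$ is true iff $\phi[X/e]$ is true at 0 for all $e\in\Lbc(\Pd)$. The displayed sentence is false at 0.

However, all substitution instances of provable sentences are true at 0. The axioms can be checked directly, and MP and Gen$_\forall$ are handled as in Proposition~\ref{pro:sound}. (With one name, generalizing on it is a consequence of Fin$_x$.) The printed Gen$_K$ is derivable in $\AX$, so any provable premise $\phi\land A_i\phi$ is valid, and $\phi$ therefore mentions no predicate. Such a sentence is unchanged by substitution and has the same value at both points. As it is true at 0, so is $K_i\phi$.
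\end{ex}

\end{document}
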